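\documentclass[nobibnotes,nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Inclusive gauge boson production in the color dipole formalism without a dipole model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dipole cross section is eliminated from the leading order color dipole description of inclusive $W^\pm$, $Z^0$ and $\gamma^*$ production. For massless quarks and to all orders in multiple scattering, the cross section equals the Born parton model formula with the target antiquark density replaced by an average of $F_2-\frac32F_L$ over $Q^2$. The weight is explicit and independent of the target, and the region $Q<Q_0$ enters only at order $(Q_0/M)^3$, where $M$ is the boson mass. For every non-negative dipole cross section, the average lies between the values of the structure function at two fixed scales of order $M$, the lower of which is optimal. Quark mass corrections are bounded explicitly. The $20\%$ saturation effect previously reported at the LHC is obtained analytically. Its size depends on the light quark mass in the linear reference model, and in a forward $Z^0$ example it equals the corresponding shift of the structure function to within $2\times10^{-4}$ of the linear cross section.
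\end{abstract}
\maketitle

\section{Introduction}

Forward $W^\pm$ and $Z^0$ bosons at the LHC probe the proton at a large scale and a small Bjorken $x$, where gluon saturation may matter. A convenient framework for this regime is the color dipole formalism, in which the boson is radiated by a fast quark crossing the color field of the target \cite{k95,bhq,krt,pkp}. The target enters only through the dipole cross section, which also governs deep inelastic scattering (DIS) \cite{nz}.

Basso, Gon\c{c}alves and Rangel \cite{bgr} compared the Golec-Biernat--W\"usthoff (GBW) model \cite{gbw} with its linear limit. They found that saturation changes the $W^\pm$ and $Z^0$ cross sections by about $20\%$, and that the data prefer the linear model. Later studies added DGLAP evolution \cite{bgnps} and more general wave functions and observables \cite{bgs}. All of these calculations start from a model for the dipole, and the choice matters: the three models of Ref.~\cite{bgnps} give $Z^0$ cross sections between $1.85$ and $2.80$~nb at $14$~TeV.

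Less is known without a model. Brodsky, Hebecker and Quack \cite{bhq} showed that large dipoles produce the same leading twist antiquark density in DIS and in the Drell-Yan process, and they noted that the common dipole cross section also links the higher twists. The crossing between the two processes was examined in Ref.~\cite{gjm}. The connection with collinear factorization was studied in Ref.~\cite{rpn} and, recently, for DIS in Ref.~\cite{bhkpp}. The higher twists of the Drell-Yan process have been computed term by term in specific models \cite{gls,mss}. A different strategy is to reconstruct the dipole amplitude from DIS data, treating this as an inverse problem \cite{hks,inv}.

In this paper we show that neither a model nor a reconstruction is needed. We derive a closed formula for the gauge boson cross section in terms of the DIS structure functions, valid to all twists, and prove that it is stable. We then obtain upper and lower bounds that hold for every non-negative dipole cross section. The idea of using only non-negativity is due to Ewerz and Nachtmann \cite{en}, who applied it to ratios of DIS observables. To our knowledge, the formula and the bounds are new.

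Section~\ref{sec:dy} reduces the gauge boson cross section to an integral of a single function of the target, and Sec.~\ref{sec:dis} does the same for DIS. In Sec.~\ref{sec:res} we eliminate this function, derive the bounds and apply them to saturation. Section~\ref{sec:con} contains our conclusions.

\section{Gauge boson production in the dipole picture}
\label{sec:dy}

Consider a quark of flavor $f$ and mass $m$ which gives a light-cone momentum fraction $\alpha$ to a boson of mass $M$. We write $\bar\alpha=1-\alpha$ and $\mu=m^2/M^2$. Summed over polarizations and integrated over transverse momentum, the contribution of this flavor to the hadronic cross section is \cite{pkp,bgr}
\begin{equation}\label{eq:had}
\frac{d\sigma_f}{dx_1}=\frac{{\cal C}_f^2}{2\pi^2}\int_{x_1}^1\frac{d\alpha}{\alpha^2}\,q\Big(\frac{x_1}{\alpha}\Big)\int d^2\rho\,\big[g_v^2\psi_V+g_a^2\psi_A\big]\,\sigma_{q\bar q}(\alpha\rho,x),
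\end{equation}
with
\begin{align}
\psi_V&=(1+\bar\alpha^2)\,\eta^2K_1^2(\eta\rho)+\big[\alpha^4m^2+2\bar\alpha^2M^2\big]K_0^2(\eta\rho),\nonumber\\
\psi_A&=(1+\bar\alpha^2+2\alpha^2\mu)\,\eta^2K_1^2(\eta\rho)+\big[\alpha^2(2-\alpha)^2m^2+2\eta^4/M^2\big]K_0^2(\eta\rho).
\end{align}
Here $\eta^2=\bar\alpha M^2+\alpha^2m^2$, and ${\cal C}_f$, $g_v$, $g_a$ are the electroweak couplings. The boson carries a fraction $x_1$ of the projectile momentum, and $q(\xi)$ is the number density of the radiating quarks or antiquarks at a fixed factorization scale. As in Refs.~\cite{krt,gls}, we take $x=x_2=M^2/(sx_1)$. The choice $x=\alpha x_2$ of Ref.~\cite{bgr} is treated in Eq.~(\ref{eq:xalpha}) below.

We define a reduced cross section $S$ by
\begin{equation}\label{eq:S}
\frac{d\sigma_f}{dx_1}=\frac{4\pi^2{\cal C}_f^2(g_v^2+g_a^2)}{N_cM^2}\,q(x_1)\,S .
\end{equation}
In the Born parton model, $S$ would be the momentum density $x_2\bar q(x_2)$ of the annihilating target parton. The projectile is described by
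\begin{equation}
w=\frac1\alpha-1,\qquad \tau=w(1+w),\qquad g(w)=\frac{q\big(x_1(1+w)\big)}{q(x_1)},\qquad n_1=-g'(0),\qquad n_2=g''(0),
\end{equation}
with $q(\xi)=0$ for $\xi\ge1$. We assume that $g$ is convex and non-increasing, and that $g''$ is absolutely continuous on $[0,\infty)$. For Eq.~(\ref{eq:kbounds}) and its consequences we also assume
\begin{equation}\label{eq:alt}
(-1)^jg^{(j)}\ge0,\qquad j\le4,
\end{equation}
where $g^{(4)}$ may be a measure. By the Leibniz rule, all these conditions hold at every $x_1$ for any positive combination of terms $\xi^{-b_1}(1-\xi)^{b_2}$ with $b_1\ge0$ and $b_2\ge3$.

We require only that the dipole cross section $\sigma(r)\equiv\sigma_{q\bar q}(r,x)$ be non-negative and bounded, with $\int_0^1\sigma\,dr/r<\infty$. For $m>0$ it may also grow like a power of $r$. With $\epsilon^2=p+m^2$, let
\begin{align}
A(p)&=\frac{N_c}{4\pi^4}\int d^2r\,\epsilon^2K_1^2(\epsilon r)\,\sigma(r),&
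C(p)&=\frac{N_c}{4\pi^4}\int d^2r\,K_0^2(\epsilon r)\,\sigma(r),\nonumber\\
B(p)&=A-\epsilon^2C,& H(p)&=B+m^2C .
\end{align}
The Bessel identity $\frac{d}{dz}[z^2(K_1^2-K_0^2)]=-2zK_0^2$ gives
\begin{equation}\label{eq:BC}
B'(p)=-C(p).
\end{equation}
Since $K_1>K_0$, and since $zK_1$ and $K_0$ decrease, all four functions are non-negative and non-increasing, and $pC\le A$. As $p\to0$, $A$ grows at most logarithmically. Hence no boundary terms appear in the integrations by parts below.

We now put $r=\alpha\rho$ and $p=M^2\tau=\bar\alpha M^2/\alpha^2$, so that $\eta\rho=\epsilon r$. Equation~(\ref{eq:had}) becomes $S=\frac12M^2\int_0^\infty dw\,g\,I$, where $I$ is the average, with weights $g_v^2$ and $g_a^2$, of
\begin{align}
I_V&=(1+\bar\alpha^2)A+(\alpha^2m^2+2\bar\alpha p)\,C,\nonumber\\
I_A&=(1+\bar\alpha^2+2\alpha^2\mu)A+\big[(2-\alpha)^2m^2+2\alpha^2\epsilon^4/M^2\big]C .
\end{align}
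Using $A=B+(p+m^2)C$ and $\bar\alpha m^2=\mu\alpha^2p$, both take the form
\begin{equation}\label{eq:I}
I=(1+\bar\alpha^2)B+(2-\alpha)^2pC+2(2-\alpha)m^2C+\mu J,
\end{equation}
with
\begin{equation}
J_V=-2\alpha^2(1+\alpha)\,pC,\qquad J_A=2\alpha^2\big[(3-\alpha)\,pC+A+m^2C\big].
\end{equation}
Since $d\tau=(2-\alpha)\,dw/\alpha$, Eq.~(\ref{eq:BC}) gives $(2-\alpha)^2pC=-(2-\alpha)\,w\,dB/dw$. We integrate this term by parts and use
\begin{equation}\label{eq:alg}
1+\bar\alpha^2+\frac{d}{dw}\big[(2-\alpha)w\big]=2(2-\alpha).
\end{equation}
The result is $S=S_0+R$, with
\begin{gather}
S_0=M^2\int_0^\infty d\tau\,U(\tau)\,H(M^2\tau),\qquad U(\tau)=\alpha\Big[g(w)+\frac w2\,g'(w)\Big],\label{eq:S0}\\
R=\frac{m^2}{2}\int_0^\infty dw\,\big[gJ-\alpha(2-\alpha)\,g'\,pC\big].
\end{gather}

To bound $R$, and again in Sec.~\ref{sec:res}, we use Hardy's lemma. If $\int_0^tf_1\le\int_0^tf_2$ for all $t$, then $\int_0^\infty f_1Z\le\int_0^\infty f_2Z$ for any non-negative, non-increasing $Z$. This holds because such a $Z$ is a positive superposition of step functions.

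Convexity gives $g\ge(1-n_1w)_+$, where $(y)_+=\max(y,0)$. Therefore $\int_0^w|g'|\le\min(n_1w,1)\le2n_1\int_0^wg$, and the lemma gives $\int|g'|A\le2n_1\int gA$. We also have $pC\le A\le I$, $|J_V|\le4I_V$ and $|J_A|\le6I_A$. It follows that
\begin{equation}\label{eq:R}
|S-S_0|\le(6+2n_1)\,\frac{m^2}{M^2}\,S .
\end{equation}
This bound does not depend on the target, and $S=S_0$ for massless quarks.

\section{QCD dynamics and the structure functions}
\label{sec:dis}

All the QCD dynamics in $S_0$, linear or not, is contained in $H$. We now find the DIS observable that measures the same function. In the dipole expressions for the structure functions \cite{nz,gbw} we replace the quark momentum fraction $z$ by $p=z(1-z)Q^2$. For a flavor of charge $e_f$, and with $v=\sqrt{1-4p/Q^2}$, they read
\begin{equation}\label{eq:FTL}
F_T=e_f^2\int_0^{Q^2/4}\frac{dp}{v}\Big[\Big(1-\frac{2p}{Q^2}\Big)A+m^2C\Big],\qquad
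F_L=e_f^2\int_0^{Q^2/4}\frac{dp}{v}\,\frac{4p^2}{Q^2}\,C ,
\end{equation}
and $F_2=F_T+F_L$. The argument $x$ of the dipole cross section is held fixed when $Q^2$ varies. Substituting for $A$,
\begin{equation}
F_2-\tfrac32F_L=e_f^2\int_0^{Q^2/4}\frac{dp}{v}\Big[\Big(1-\frac{2p}{Q^2}\Big)B+v^2pC+2\Big(v^2+\frac{3p}{Q^2}\Big)m^2C\Big].
\end{equation}
By Eq.~(\ref{eq:BC}), $\int dp\,vpC=\int dp\,B\,(v^2-2p/Q^2)/v$. The right-hand side is therefore $e_f^2\int dp\,[2vH+6m^2pC/(Q^2v)]$.

The last term can be expressed through $F_L$. Exchanging the order of integration gives $\int_0^{Q^2}F_L\,dQ'^2/Q'^2=2e_f^2\int dp\,vpC$, while $F_L=e_f^2\int dp\,(1-v^2)pC/v$. We thus define
\begin{equation}\label{eq:Phidef}
\Phi(x,Q^2)=\frac{1}{2e_f^2}\bigg\{F_2-\frac32F_L-\frac{3m^2}{Q^2}\bigg[2F_L+\int_0^{Q^2}\frac{dQ'^2}{Q'^2}F_L(x,Q'^2)\bigg]\bigg\},
\end{equation}
and obtain, for any quark mass,
\begin{equation}\label{eq:Phi}
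\Phi(x,Q^2)=\int_0^{Q^2/4}dp\,\sqrt{1-\frac{4p}{Q^2}}\;H(p).
\end{equation}
The function $\Phi$ is non-negative, continuous and non-decreasing in $Q^2$. In the Born parton model it would be the sea quark density $x\bar q(x)$.

For massless quarks, $\Phi$ is fixed by $F_2$ alone. Differentiating Eq.~(\ref{eq:Phi}) gives $\partial\Phi/\partial Q^2=\frac18\int_0^1dy\,y(1-y)^{-1/2}B(yQ^2/4)$. A second derivative gives $F_L=-2e_f^2Q^4\partial^2\Phi/\partial(Q^2)^2$, which is equivalent to the known ratio of the photon impact factors in Mellin space \cite{bgp}. With $t=\ln Q^2$, it follows that $(\frac{11}{12}-\partial_t^2)(\Phi/Q)=F_2/(3e_f^2Q)$. Both $\Phi/Q$ and $F_2/Q$ are $O(e^{|t|/2})$, which excludes the homogeneous solutions. Hence
\begin{equation}\label{eq:F2only}
\Phi(x,Q^2)=\frac{1}{6\gamma_0e_f^2}\int_0^\infty\frac{dQ'^2}{Q'^2}\,\frac{Q}{Q'}\,e^{-\gamma_0|\ln(Q^2/Q'^2)|}\,F_2(x,Q'^2),\qquad\gamma_0=\sqrt{11/12}.
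\end{equation}

\section{Results}
\label{sec:res}

We first state our three results, which hold for every dipole cross section allowed in Sec.~\ref{sec:dy}. We then derive them and apply them to saturation. The first result is the identity
\begin{equation}\label{eq:main}
S_0=\int_0^\infty du\,k(u)\,\Phi(x_2,4M^2u),\qquad
k(u)=\frac{2\sqrt u}{\pi}\int_u^\infty\frac{U''(\tau)\,d\tau}{\sqrt{\tau-u}},\qquad\int_0^\infty k\,du=1 .
\end{equation}
The weight $k$ depends only on the projectile, and it vanishes for $u>(1-x_1)/x_1^2$.

The weight is not everywhere positive, so its size must be controlled. The second result is that, under condition (\ref{eq:alt}),
\begin{equation}\label{eq:kbounds}
\int_0^\infty|k|\,du\le\frac{39}{25},\qquad
\int_0^{Q_0^2/4M^2}|k|\,du\le\frac{D^{3/4}}{7}\Big(\frac{Q_0}{M}\Big)^3,\qquad D=4+6n_1+2n_2 .
\end{equation}

The third result is the two-sided bound
\begin{gather}
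\Phi(x_2,Q_-^2)\le S_0\le\Phi(x_2,Q_+^2),\label{eq:window}\\
Q_-^2=\frac{4M^2}{2+3n_1},\qquad Q_+^2=4M^2\int_0^\infty dw\,g(w)\,\frac{3+4w}{3+2w}.\nonumber
\end{gather}
Thus, however dense the target, $S_0$ equals $\Phi$ at some scale in a fixed interval. Among bounds valid for all dipole cross sections and masses, $Q_-$ cannot be raised, and $Q_+$ cannot be lowered by more than a factor $1.27$.

\medskip
\emph{The identity.} The function $U$ has compact support and $U'$ is absolutely continuous. Since $\int_\tau^{\tau'}du\,\sqrt{(u-\tau)/(\tau'-u)}=\frac\pi2(\tau'-\tau)$, we have the Abel relation
\begin{equation}\label{eq:abel}
\int_\tau^\infty du\,k(u)\sqrt{1-\tau/u}=\int_\tau^\infty d\tau'\,(\tau'-\tau)\,U''(\tau')=U(\tau).
\end{equation}
At $\tau=0$ this gives $\int k=U(0)=1$. The same integral shows that $\int|k|\le\int\tau|U''|<\infty$. We may therefore insert Eq.~(\ref{eq:abel}) in Eq.~(\ref{eq:S0}) and exchange the integrations. By Eq.~(\ref{eq:Phi}), the integral over $\tau$ gives $\Phi(x_2,4M^2u)$. This proves Eq.~(\ref{eq:main}).

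Every step holds separately for each dipole size $r$. If $x$ depends smoothly on $\alpha$, we can therefore absorb $\sigma_{q\bar q}(r,x(\alpha))$ into $g$ at fixed $r$ and integrate over $r$ last. This requires that its first three derivatives in $\ln x$ obey, in absolute value, the same bounds as $\sigma$. For $m=0$ we obtain
\begin{equation}\label{eq:xalpha}
S=\frac2\pi\int_0^\infty du\,\sqrt u\int_u^\infty\frac{d\tau}{\sqrt{\tau-u}}\,\frac{\partial^2}{\partial\tau^2}\bigg\{\alpha\Big(1+\frac w2\frac{\partial}{\partial w}\Big)\Big[g(w)\,\Phi\big(x(\alpha),4M^2u\big)\Big]\bigg\}.
\end{equation}
The dipole cross section thus drops out for the prescription of Ref.~\cite{bgr} as well. From here on we keep $x=x_2$ and omit this argument.

\medskip
\emph{The size of the weight.} By condition (\ref{eq:alt}) and Taylor's formula, $g(w)=\int d\nu(L)\,(1-w/L)_+^3$, where $d\nu=L^3g^{(4)}(L)\,dL/6$ is a probability measure. This is Williamson's representation \cite{wil}. It gives
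\begin{equation}
U=\alpha h,\qquad h(w)=\int d\nu(L)\,\chi(w/L),\qquad\chi(y)=(1-y)_+^2\big(1-\tfrac52y\big).
\end{equation}
On $[0,1]$ we have $\chi''=12-15y$. Write $\chi=\chi_+-\chi_-$ with
\begin{equation}
\chi_\pm(y)=\int_0^1dy'\,(y'-y)_+\,\big(\pm\chi''(y')\big)_+,\qquad\chi_+(0)=\frac{32}{25},\qquad\chi_-(0)=\frac{7}{25}.
\end{equation}
Both functions are non-negative, non-increasing and convex. These three properties are preserved by composition with the increasing concave function $w(\tau)$, and by products. The factor $\alpha=1/(1+w)$ also has them. Hence $U=U_+-U_-$ with $U_\pm$ convex in $\tau$. The weights $k_\pm$ built from $U_\pm$ are non-negative, with integrals $U_\pm(0)=\chi_\pm(0)$. This proves the first bound in Eq.~(\ref{eq:kbounds}), and also that $\int\tau|U''|\le39/25$.

For the second bound, note that $|\chi|\le1$, $|\chi'|\le9/2$ and $|\chi''|\le12$. Since $n_1=3\int d\nu/L$ and $n_2=6\int d\nu/L^2$, we have $|h|\le1$, $|h'|\le3n_1/2$ and $|h''|\le2n_2$. The first two $\tau$ derivatives of $w$ are bounded by $1$ and $2$, and those of $\alpha$ by $1$ and $4$. The chain rule then gives $|U''|\le D$.

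For any $\ell>0$ we have $t^{-1/2}\le t\ell^{-3/2}+(t^{-1/2}-t\ell^{-3/2})_+$. With $t=\tau-u$ this yields
\begin{equation}
|k(u)|\le\frac{2\sqrt u}{\pi}\Big[\frac{39}{25}\,\ell^{-3/2}+\frac32D\,\ell^{1/2}\Big]=\frac4\pi\Big(\frac{78}{25}\Big)^{1/4}D^{3/4}\sqrt u ,
\end{equation}
where we chose $\ell^2=78/(25D)$. Integrating over $u$ and using $(78/25)^{1/4}/(3\pi)<1/7$ completes the proof of Eq.~(\ref{eq:kbounds}).

\medskip
\emph{The two-sided bound.} By Eqs.~(\ref{eq:S0}) and (\ref{eq:Phi}) and Hardy's lemma, it suffices to compare the primitives of $U$ and of $(1-4M^2\tau/Q_\pm^2)_+^{1/2}$.

For the lower bound, put $a=1+\frac32n_1=2M^2/Q_-^2$. For $w\le1/a$, convexity gives $U\ge(1-w)(1-\frac32n_1w)\ge1-aw\ge(1-2a\tau)_+^{1/2}$. For $w>1/a$ we show that the primitive of $U$ is at least $1/(3a)$, which is the full integral of the square root. By Eq.~(\ref{eq:alg}),
\begin{equation}\label{eq:prim}
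\int_0^\tau U\,d\tau'=\frac12(2-\alpha)\,wg+\frac12\int_0^w(1+\bar\alpha^2)\,g\,dw'\ \ge\ \frac12\Big[wg+\int_0^wg\,dw'\Big].
\end{equation}
Now use $g\ge(1-n_1w)_+$. For $w\ge1/n_1$ the right-hand side is at least $1/(4n_1)>1/(3a)$. For $1/a\le w\le1/n_1$ it is at least $w-\frac34n_1w^2$. This concave function exceeds $1/(3a)$ at both ends of the interval, and so throughout it.

For the upper bound, convexity gives $U\le\widetilde U\equiv\alpha\,g(3w/2)$. As above, $\widetilde U$ is non-negative and convex in $\tau$, with $\widetilde U(0)=1$. With $u_+=Q_+^2/4M^2$, the definition of $Q_+$ says that $\int\widetilde U\,d\tau=\frac23u_+$. The difference $(1-\tau/u_+)_+^{1/2}-\widetilde U$ therefore has zero integral. It vanishes at $\tau=0$, is concave on $[0,u_+]$ and is non-positive beyond. It is thus first non-negative and then non-positive, so its primitive is never negative. This proves Eq.~(\ref{eq:window}).

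To test the two scales, take $m=0$ and let $\sigma$ be a constant on $r_0<r<2r_0$ and zero elsewhere. Then $H$ is a fixed, rapidly decreasing function of $pr_0^2$. Since $U=1-a\tau+O(\tau^2)$, the difference $S_0-\Phi(Q^2)$ has the sign of $2M^2/Q^2-a$ for large $r_0$. The lower bound therefore fails for every $Q>Q_-$. For $r_0\to0$, $H$ tends to a constant, and Eq.~(\ref{eq:prim}) shows that an upper bound requires $Q^2\ge3M^2\int(1+\bar\alpha^2)g\,dw$. Because $(3+4w)/(3+2w)\le1+\bar\alpha\le\frac12(1+\sqrt2)(1+\bar\alpha^2)$, this implies $Q\ge Q_+/1.27$.

The slope $a$ allows a check against earlier work. It multiplies the twist-four logarithm in the GBW model, and $2a=5-3\,d\ln(\xi q)/d\ln\xi$ at $\xi=x_1$. The same combination results from adding the transverse and longitudinal logarithms in Eqs.~(40) and (A8) of Ref.~\cite{gls} (arXiv version).

\medskip
\emph{Saturation effects.} Let two dipole cross sections give functions $\Phi_1$ and $\Phi_2$ that differ by at most $\delta$ for $Q\ge Q_0$ within the support of $k$. Since both functions are non-negative and non-decreasing, Eqs.~(\ref{eq:main}) and (\ref{eq:kbounds}) imply
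\begin{equation}\label{eq:stab}
|\Delta S_0|\le\frac{39}{25}\,\delta+\frac{D^{3/4}}{7}\Big(\frac{Q_0}{M}\Big)^3\max_i\Phi_i(Q_0^2).
\end{equation}
No assumption about the form of the non-linear dynamics enters here. If one dipole cross section is everywhere larger than the other, their difference is itself allowed in Eqs.~(\ref{eq:R}) and (\ref{eq:window}). Then
\begin{equation}\label{eq:shadow}
\Delta\Phi(Q_-^2)\le\Delta S_0\le\Delta\Phi(Q_+^2).
\end{equation}
This covers any eikonal model compared with its linear limit, with or without DGLAP evolution. It also covers nuclear shadowing whenever the dipole-nucleus cross section does not exceed the sum of the dipole-nucleon ones.

As an example, take the shape $\xi q(\xi)\propto(1-\xi)^3$ and $x_1=1/4$. For a $Z^0$ at $\sqrt s=7$~TeV this corresponds to a rapidity near $3$ and to $x_2=6.8\times10^{-4}$. Then $n_1=2$, $D=76/3$, and elementary integration gives
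\begin{equation}
Q_-^2=\tfrac12M^2,\qquad Q_+^2\simeq2.46\,M^2 .
\end{equation}
The entire region $Q<5$~GeV has a weight below $3\times10^{-4}$. For $m=0.14$~GeV, the relative mass correction in Eq.~(\ref{eq:R}) is below $3\times10^{-5}$.

We can now evaluate the effect reported in Ref.~\cite{bgr}. The two models are $\sigma_{\rm lin}=\sigma_0X$ and $\sigma_{\rm GBW}=\sigma_0(1-e^{-X})$, with $X=r^2Q_s^2/4$. Put $\Phi_0=N_c\sigma_0Q_s^2/(24\pi^3)$. From $\int_0^\infty z^3K_0^2\,dz=1/3$ and Eq.~(\ref{eq:BC}) we get $H_{\rm lin}=\Phi_0(\epsilon^{-2}+m^2\epsilon^{-4})$. With $b^2=1+4m^2/Q^2$, Eq.~(\ref{eq:Phi}) then gives
\begin{equation}\label{eq:lin}
\frac{\Phi_{\rm lin}(Q^2)}{\Phi_0}=\frac{b^2+1}{2b}\ln\frac{b+1}{b-1}-1=\ln\frac{Q^2}{m^2}-1+O\Big(\frac{m^2}{Q^2}\Big).
\end{equation}
For the full model we use
\begin{equation}
1-e^{-X}=\int_0^\infty dt\,e^{-t}\big[1-J_0(\sqrt t\,Q_sr)\big],\qquad
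\int d^2r\,K_0^2(\epsilon r)J_0(lr)=\int_0^1\frac{\pi\,dy}{\epsilon^2+y(1-y)l^2}.
\end{equation}
With $\kappa=y(1-y)\,tQ_s^2$, the linear minus the full model has
\begin{equation}
\Delta B(p)=\frac{6\Phi_0}{Q_s^2}\int_0^\infty dt\,e^{-t}\int_0^1dy\,\Big[\frac{\kappa}{\epsilon^2}-\ln\Big(1+\frac{\kappa}{\epsilon^2}\Big)\Big].
\end{equation}
In $\Delta\Phi(\infty)=\int_0^\infty\Delta B\,dp+m^2\Delta B(0)$, the square bracket contributes $\kappa\ln(1+\kappa/m^2)$. Hence $\Delta\Phi(\infty)=\Phi_0\Lambda$, with
\begin{equation}
\Lambda=\int_0^1dy\,6y(1-y)\int_0^\infty dt\,te^{-t}\,\ln\Big[1+y(1-y)\,t\,\frac{Q_s^2}{m^2}\Big].
\end{equation}
In this normalized average, $\langle\kappa\rangle=\frac25Q_s^2$ and $e^{\langle\ln\kappa\rangle}=e^{-2/3-\gamma_E}Q_s^2$. The logarithm is concave in $\kappa$ and convex in $\ln\kappa$, so Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\ln\big(1+0.288\,Q_s^2/m^2\big)\le\Lambda\le\ln\big(1+0.4\,Q_s^2/m^2\big).
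\end{equation}

It remains to pass to finite $Q$. From $\Delta\sigma\le\sigma_0\min(X,X^2/2)$ and $\int_0^\infty z^5K_0^2\,dz=16/15$ we get $\Delta H\le\Phi_0\min[1/p,\,Q_s^2/(5p^2)]$. Using $1-(1-y)_+^{1/2}\le\min(y,1)$ in Eq.~(\ref{eq:Phi}), together with Eq.~(\ref{eq:shadow}), we find
\begin{equation}\label{eq:gbw}
\Lambda-\zeta\Big(2+\ln\frac1\zeta\Big)\le\frac{\Delta\Phi(Q_-^2)}{\Phi_0}\le\frac{\Delta S_0}{\Phi_0}\le\Lambda,\qquad\zeta=\frac{4Q_s^2}{5Q_-^2}\le1 .
\end{equation}

\begin{table}[t]
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
$Q_s^2$ (GeV$^2$) & $m=0.14$ GeV & $m=0.005$ GeV\\ \hline\hline
0.46 & 15\%--21\% & 43\%--50\%\\ \hline
0.79 & 19\%--26\% & 46\%--53\%\\ \hline
\end{tabular}
\end{center}
\caption{Bounds on the suppression $1-S_{\rm GBW}/S_{\rm lin}$ in the forward $Z^0$ example, from Eqs.~(\ref{eq:window}), (\ref{eq:lin}), (\ref{eq:jensen}) and (\ref{eq:gbw}), rounded outwards. The two values of $Q_s^2$ correspond to the fits of Ref.~\cite{gbw} with and without charm.}
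\label{tab}
\end{table}

The resulting bounds are shown in Table~\ref{tab}. For $m=0.14$~GeV they bracket the $20\%$ of Ref.~\cite{bgr}, whose forward $Z^0\to\mu^+\mu^-$ cross sections are $59.2$ and $73.9$~pb. The comparison is only indicative, because that calculation includes heavy flavors and lepton cuts and uses $x=\alpha x_2$.

Two conclusions follow. First, the percentage depends on the quark mass that regulates the linear model. It more than doubles for $m=5$~MeV, and it tends to $100\%$ as $m\to0$ for any $Q_s>0$. Second, by Eqs.~(\ref{eq:gbw}) and (\ref{eq:R}), $\Delta S$ differs from the DIS shift $\Delta\Phi(M^2/2)$ by less than $2\times10^{-4}S_{\rm lin}$ for every entry of the table. The preference of the data for the linear model is therefore a preference for a larger $\Phi$ at $Q\sim M$. By Eq.~(\ref{eq:stab}), a saturating model that reproduces this $\Phi$ at large $Q$ gives practically the same cross section.

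Our results have the same scope as the leading order formulas (\ref{eq:had}) and (\ref{eq:FTL}). They leave out the valence quarks of the target, higher order corrections to the wave functions, and unequal quark masses at the $W$ vertex \cite{bgs}. They do not apply to transverse momentum spectra, and they do not imply that saturation leaves $\Phi$ itself unchanged at large $Q$. For forward $W^\pm$ and $Z^0$ production the relevant $(x,Q^2)$ lie beyond the reach of HERA, so at present the relations constrain models rather than connect two measurements. For light lepton pairs the interval is accessible: with $M=5$~GeV and $\sqrt s=200$~GeV, our example gives $x_2=2.5\times10^{-3}$ and $12<Q^2<62$~GeV$^2$.

\section{Conclusions}
\label{sec:con}

We have expressed the inclusive gauge boson cross section of the color dipole formalism directly through the DIS structure functions, to all orders in multiple scattering. The relation is exact for massless quarks, and mass corrections are bounded by an explicit multiple of $m^2/M^2$. The cross section lies between two Born expressions evaluated at scales that do not depend on the target. It depends on the structure functions below a scale $Q_0$ only with a weight of order $(Q_0/M)^3$.

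The $20\%$ difference between the GBW model and its linear limit is a leading twist change of the sea quark density, and its size is tied to the light quark mass. Within this formalism, inclusive $W^\pm$ and $Z^0$ rates test saturation only through its effect on the structure functions at large virtuality, for protons and nuclei alike. Whether the dipole cross section can also be eliminated at next-to-leading order remains open.

\end{document}
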